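\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\step}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exponentially many minimal counterexamples to the
Hofbauer--Kon--Saito conjecture on qualitative permanence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofbauer, Kon and Saito conjectured that a Lotka--Volterra sign pattern with
negative diagonal is qualitatively permanent whenever each cycle of its
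digraph has exactly one negative arc. Beldiman and Halanay refuted this with
five species, and asked whether their four five-species motifs account for all
counterexamples. We show that no finite list of motifs does. For every
$n\ge6$ we construct $2^{n-6}$ non-isomorphic counterexamples on $n$ species,
each of which becomes qualitatively permanent when any species or interaction
is removed. For $n=5$ the construction gives the pattern of Beldiman and
Halanay, and we find its exact threshold: permanence can fail if and only if
the loop ratio exceeds~$8$. We also prove a corrected form of the conjecture.
The cycle condition becomes sufficient if no strong component has two disjoint
cycles, and the two conditions together characterise the patterns all of whose
subdivisions are qualitatively permanent. Finally, we give a short proof of
the original conjecture for four species. No proof uses a computer.
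\end{abstract}

\section{Introduction}

We study the equations
\begin{equation}\label{eq:lv}
  \dot x_i=x_if_i(x),\qquad f(x)=r+Ax,\qquad x\in X=\R^n_{\ge0}.
\end{equation}
They are \emph{permanent} if some compact subset of $\operatorname{int}X$
eventually contains every interior orbit. A sign pattern is \emph{qualitatively
permanent} \citep{hofbauer2008} if \eqref{eq:lv} is permanent whenever $A$ has
this pattern and $r=-Ax^*$ with $x^*\in\operatorname{int}X$.

All our matrices have negative diagonal, and we identify a pattern with its
signed digraph. For $i\ne j$ there is a positive arc $j\to i$ if $a_{ij}>0$,
and a negative arc $j\dashv i$ if $a_{ij}<0$. Paths and cycles are directed and
repeat no species. We call a pattern, or a matrix, \emph{admissible} if every
cycle has exactly one negative arc. This combines the conditions (C1) and (C2)
of \citet{hofbauer2008}. They showed that admissibility is necessary for
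qualitative permanence and conjectured that it is sufficient. They confirmed
the conjecture for $n\le3$ and for a class of food-chain patterns. We call an
admissible pattern that is not qualitatively permanent a \emph{counterexample}.

\begin{theorem}[\citealp{beldiman2026}, Thm.~1.2]\label{thm:BH}
The five-species pattern $M_1$ formed by the cycles $4\to2\to5\dashv4$,
$\ 2\to1\dashv2$ and $3\to1\dashv3$ is a counterexample.
\end{theorem}

A \emph{subpattern} is obtained by deleting species and arcs, and a pattern
\emph{contains} its subpatterns and their relabellings. A counterexample is
\emph{minimal} if all its proper subpatterns are qualitatively permanent.
\citet{beldiman2026} certify three more five-species counterexamples
$M_2,M_3,M_4$ by computer. They announce computer-assisted proofs that there is
no counterexample for $n=4$, and that for $n=5$ each one contains some $M_i$.
Their counterexamples for $n\ge6$ all contain an $M_i$, and they ask whether
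this is unavoidable.

Let $m=(m_1,\dots,m_k)$ be a sequence of positive integers. Put $p_0=0$,
$p_j=m_1+\dots+m_j$ and $p=p_k$. The pattern $P_m$ has the $n=p+4$ species
$u,v,w,0,1,\dots,p$ and the arcs
\[
  w\to0\to v\dashv w,\qquad 0\to1\to\dots\to p,\qquad
  p_j\dashv p_{j-1}\ \ (1\le j\le k),\qquad u\to p\dashv u .
\]
Thus $P_{(1)}$ is $M_1$. The \emph{loop ratio} of a matrix with pattern $P_m$
is $\ell=|a_{0w}a_{v0}a_{wv}|/|a_{00}a_{vv}a_{ww}|$.

\begin{theorem}\label{thm:main}
Let $k$ be odd.
\begin{enumerate}[label=(\alph*)]
\item $P_m$ is admissible, and different sequences $m$ give non-isomorphic
  patterns.
\item Every proper subpattern of $P_m$ is qualitatively permanent.
\item For every $\ell>8$ there is a system \eqref{eq:lv} with pattern $P_m$,
  loop ratio $\ell$ and an interior equilibrium, in which $\min_ix_i(t)\to0$
  for a nonempty open set of interior initial values. Every admissible pattern
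  containing $P_m$ is a counterexample.
\item If $m=(1,\dots,1)$, then in every system with pattern $P_m$ and
  $\ell\le8$ an interior equilibrium attracts all interior orbits.
\end{enumerate}
In particular, for every $n\ge6$ there are at least $2^{n-6}$ non-isomorphic
minimal counterexamples with exactly $n$ species.
\end{theorem}

\begin{corollary}\label{cor:list}
There is no finite list of patterns such that an admissible pattern is
qualitatively permanent exactly when it contains no member of the list. This
remains true within the class of patterns whose cycles all have length~$2$,
apart from at most one of length~$3$.
\end{corollary}

\begin{proof}
The class is closed under taking subpatterns. So a list that works for it must
include each minimal counterexample in the class, and $P_{(1,\dots,1)}$ is one
for every odd $k$.
\end{proof}

Although no finite list exists, one further condition on cycles repairs the
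conjecture:
\begin{itemize}[leftmargin=3.2em]
\item[(C3)] no strong component contains two vertex-disjoint cycles.
\end{itemize}
A \emph{subdivision} of a pattern replaces some arcs by paths through new
species, each path having as many negative arcs as the arc it replaces. A
pattern has \emph{isolated harms} if every negative off-diagonal entry is the
only nonzero off-diagonal entry in its row and in its column.

\begin{theorem}\label{thm:C3}
Let $P$ be an admissible pattern of any size.
\begin{enumerate}[label=(\alph*)]
\item If $P$ satisfies (C3), it is qualitatively permanent.
\item If $P$ has isolated harms, it is qualitatively permanent if and only if
  it satisfies (C3).
\item All subdivisions of $P$ are qualitatively permanent if and only if $P$
  satisfies (C3).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:four}
Every counterexample has a strong component with $s\ge5$ species and at least
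$s+2$ arcs. In particular, the conjecture is true for $n\le4$.
\end{theorem}

\paragraph{The ecology.} In $P_m$ the species $0,\dots,p$ form a chain, with a
feedback loop at its foot and a second prey $u$ at its top. Suppose that the
chain is at equilibrium. Then $w$ harms $u$, because its benefit travels up the
chain to the predator of $u$. The effect of $u$ on $v$ travels down through $k$
negative arcs, so $u$ harms $v$ when $k$ is odd. Finally $v$ harms $w$
directly. The three species therefore compete cyclically, as in
\citet{may1975}, although no cycle of the pattern has more than one negative
arc.

\paragraph{Method.} We rescale time and the logarithms of the densities by the
same large factor. The limits solve a linear Skorokhod problem, and we deduce
from them one criterion for permanence and one for its failure
(\S\ref{sec:limits}). Neither needs hyperbolicity, stability of boundary
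equilibria, or connecting orbits. Inferring stability from such limits is an
idea from queueing theory \citep{dupuis1994,dai1995}, where outward spirals are
a known cause of instability \citep{bramson2010}. Piecewise linear limits of
logarithmic densities also occur in adaptive dynamics \citep{coquille2021}.

Both criteria require certain faces to have no cycle of invasions. We use the
invasion graph of \citet{hofbauer2022} with non-strict inequalities, which is
the \emph{weak graph} of \citet{bortolan2026}. The latter authors exclude
cycles by conditions on magnitudes, such as diagonal dominance. We exclude them
by signs alone, by examining the step at which a density reaches its minimum.

\paragraph{Remarks on the scope.}
\begin{enumerate}[label=(\roman*)]
\item For $M_1$, \citet{beldiman2026} prove permanence when $\ell<8$, certify
  failures at $\ell=1728$ and $\ell=27$, and find failures numerically down to
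  about $14$. Parts (c) and (d) of Theorem~\ref{thm:main} close this gap.
\item The pattern $P_{(n-4)}$ is strongly connected with $n+2$ arcs. So the
  bound in Theorem~\ref{thm:four} is attained for every $s\ge5$.
\item \citet{beldiman2026} announce the case $n=4$, the bound of seven arcs for
  $n=5$, and a permanence criterion that allows zero invasion rates, as our
  Proposition~\ref{prop:perm} does. For these statements we claim only the
  proofs. A proof for $n=4$ without a computer is part of their second open
  question. We use none of their announced results.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

From now on $A$ is admissible, $[n]$ is the set of all species, and the norm
$|\cdot|$ of a vector is the maximum norm.

\paragraph{Faces and equilibria.} For $Z\subseteq[n]$ put
$X_Z=\{x\in X:\supp x\subseteq Z\}$ and $\Delta(Z)=\det(-A_{ZZ})$, with
$\Delta(\emptyset)=1$. All terms in the expansion of $\Delta(Z)$ are
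nonnegative, and the diagonal term is positive. If all $a_{ii}=-1$, then
$\Delta(Z)$ is the sum, over all families of disjoint cycles in $Z$, of the
product of the moduli of their entries; the empty family contributes~$1$.

Thus $-A$ is a P-matrix, and each support carries at most one equilibrium.
Moreover, $X_Z$ contains exactly one equilibrium $F$ with $f_i(F)\le0$ for all
$i\in Z$ \citep[Thm.~15.4.5]{hofbauer1998}. It is the \emph{saturated}
equilibrium of $Z$, denoted by $F^Z$.

The positive arcs form no cycle, so we may order the species so that they all
point forward. Choose successively $R_i>0$ such that $f_i(x)\le-1$ whenever
$x_i\ge R_i$ and $x_j\le R_j$ for all earlier $j$. By induction along the
order, every orbit enters the box $K=\prod_i[0,R_i]$, and $K$ is forward
invariant. Put $K_+=K\cap\operatorname{int}X$ and $M=\max_K|f|$.

\paragraph{Elimination.} Split $[n]$ into two sets $S$ and $E$, and write
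$f(x)=A(x-x^*)$ with $x^*\in\R^n$. Where $f_E(x)=0$ we have
\begin{equation}\label{eq:elim}
  x_E=x_E^*-A_{EE}^{-1}A_{ES}(x_S-x_S^*),\qquad f_S(x)=A'(x_S-x_S^*).
\end{equation}
Here $A'=A_{SS}-A_{SE}A_{EE}^{-1}A_{ES}$ is the \emph{reduced matrix}. Its
diagonal entries $-\Delta(E\cup\{i\})/\Delta(E)$ are negative. If all
$a_{ii}=-1$, the cofactor expansion of $A_{EE}^{-1}$ gives
\begin{equation}\label{eq:paths}
  a'_{ij}=-\delta_{ij}+\sum_\pi a(\pi)\,\frac{\Delta(E\setminus\pi)}{\Delta(E)}.
\end{equation}
The sum is over the paths $\pi$ from $j$ to $i$ (cycles, if $i=j$) whose other
species lie in $E$, and $a(\pi)$ is the product of the entries along $\pi$.

Multiplying the rows and columns of $A$ indexed by $S$ by positive factors does
the same to $A'$. Such a \emph{rescaling} changes neither the pattern nor the
loop ratio.

\paragraph{Assembly cycles.} For equilibria $F$ and $G$ write $F\step G$ if
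\[
  f_i(F)\ge0\ \text{ for all }i\in\supp G,\qquad
  f_i(G)\le0\ \text{ for all }i\in\supp F.
\]
Note that $F\step F$. An \emph{assembly cycle} is a nonconstant periodic
sequence of equilibria $x(t)$, $t\in\mathbb Z$, with $x(t-1)\step x(t)$ for all
$t$. In a given system, a set $Z$ is \emph{acyclic} if $X_Z$ contains no
assembly cycle. A pattern is \emph{progressive} if no system with this pattern
has an assembly cycle, whatever the vector $r$.

\begin{lemma}\label{lem:gain}
If $F\step G$ and $F\ne G$, then $f_i(F)>0$ for some
$i\in\supp G\setminus\supp F$.
\end{lemma}

\begin{proof}
Otherwise $F$ and $G$ are both saturated in $\supp F\cup\supp G$.
\end{proof}

Along an assembly cycle, define the \emph{input} of species $i$ by
\[
  g_i(t)=\frac1{|a_{ii}|}\Bigl(r_i+\sum_{j\ne i}a_{ij}x_j(t)\Bigr).
\]
We say that $i$ is \emph{low} at $t$ if $x_i(t)=\min_sx_i(s)$, and \emph{lost}
at $t$ if $x_i(t-1)>0=x_i(t)$.

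\begin{lemma}\label{lem:rules}
Along an assembly cycle the following hold for every species $i$.
\begin{itemize}[leftmargin=3.2em]
\item[(R1)] If $g_i(t)\ge g_i(t-1)$, then $x_i(t)\ge x_i(t-1)$. In particular,
  a species with constant input is constant.
\item[(R2)] There is a time $t_i$ such that $i$ is low at every $t$ with
  $g_i(t)\le g_i(t_i)$, including $t=t_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_i(t)>0$, then $x_i(t)=g_i(t)$. If $x_i(t-1)>0$, then $f_i(x(t))\le0$,
that is, $g_i(t)\le x_i(t)$. So $x_i(t)<x_i(t-1)$ implies
$g_i(t)\le x_i(t)<x_i(t-1)=g_i(t-1)$. This gives (R1).

Rule (R2) is trivial if $x_i\equiv0$. If $x_i$ is always positive, then
$x_i=g_i$ and we let $t_i$ minimise it. Otherwise let $i$ be lost at $t_i$.
Then $g_i(t_i)\le0$, and $g_i(t)\le0$ forces $x_i(t)=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
A single species is progressive. A pattern is progressive if all its strong
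components are.
\end{lemma}

\begin{proof}
The first claim follows from (R1). Given an assembly cycle, order the
components so that the arcs between them point forward, and let $Z$ be the
first on which the cycle is nonconstant. The effects on $Z$ from outside are
constant and can be added to $r_Z$. Then $x_Z(t)$ is an assembly cycle for
$A_{ZZ}$.
\end{proof}

\section{Two criteria from logarithmic limits}\label{sec:limits}

For $x\in K_+$ put $Y_i(x)=\log(R_i/x_i)\ge0$. A \emph{limit path} consists of
a Lipschitz map $y:[0,\infty)\to\R^n_{\ge0}$ and a measurable map
$z:[0,\infty)\to K$ such that, almost everywhere,
\begin{equation}\label{eq:path}
  \dot y=-f(z),\qquad y_iz_i=0\ \text{ for all }i.
\end{equation}
Statements about $z$ are always meant up to null sets.

\begin{lemma}\label{lem:compact}
Let $x^\nu(\cdot)$ be solutions of \eqref{eq:lv} starting in $K_+$. Let
$\lambda_\nu\to\infty$, and suppose that $Y(x^\nu(0))/\lambda_\nu$ is bounded.
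Then a subsequence of $y^\nu(s)=Y(x^\nu(\lambda_\nu s))/\lambda_\nu$ converges
locally uniformly to the first component of a limit path.
\end{lemma}

\begin{proof}
With $z^\nu(s)=x^\nu(\lambda_\nu s)\in K$ we have $\dot y^\nu=-f(z^\nu)$, so
the maps $y^\nu$ are $M$-Lipschitz. Along a subsequence, $y^\nu\to y$ locally
uniformly and $z^\nu\to z$ weak$^*$ in $L^\infty$. As $K$ is closed and convex
and $f$ is affine, $z$ takes values in $K$ and $\dot y=-f(z)$. If $y_i(s)>0$,
then $z_i^\nu=R_i\exp(-\lambda_\nu y_i^\nu)\to0$ uniformly near $s$. Hence
$y_iz_i=0$.
\end{proof}

\begin{lemma}\label{lem:steps}
Let $Z$ be acyclic. There is $C>0$ such that the following holds for every
limit path and every interval $[a,b]$ on which $z\in X_Z$.
\begin{enumerate}[label=(\roman*)]
\item On $[a,b]$, $z$ is a step function whose successive values are equilibria
  $G_1\step\dots\step G_q$.
\item $z(s)=F^Z$ for $a+C|y_Z(a)|\le s\le b$.
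\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $|Z|$; for $Z=\emptyset$ we have $z=0$. Let
$O=\{s\in[a,b]:y_Z(s)=0\}$.
\begin{enumerate}[label=\arabic*.]
\item \emph{Outside $O$.} Near a point of $[a,b]\setminus O$, some $y_i$ with
  $i\in Z$ is positive. There $z\in X_{Z\setminus\{i\}}$, and the induction
  hypothesis applies. Hence (i) holds on each compact subinterval of a component
  $J$ of $[a,b]\setminus O$. By acyclicity no value recurs once it has been
  left, so there are at most $2^n$ steps. Therefore (i) holds on all of $J$. If
  $O=\emptyset$, we are done. Otherwise let $s_0=\min O$.
\item \emph{After $s_0$.} Almost everywhere on $O$ we have $\dot y_Z=0$, so
  $f_Z(z)=0$ and $z=F^Z$. A component $J$ to the right of $s_0$ has its left
  endpoint $s_1$ in $O$. If $G$ is the first value of $z$ on $J$, then
  $0\le y_Z(s)=-(s-s_1)f_Z(G)$ just after $s_1$, so $G=F^Z$. By
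  Lemma~\ref{lem:gain}, no other equilibrium of $X_Z$ can follow $F^Z$. Thus
  $z=F^Z$ on all of $[s_0,b]$.
\item \emph{At $s_0$.} If $s_0>a$, let $G$ be the last value of $z$ on
  $[a,s_0)$. Just before $s_0$ we have $0\le y_Z(s)=(s_0-s)f_Z(G)$. So
  $f_Z(G)\ge0\ge f_Z(F^Z)$, which gives $G\step F^Z$.
\end{enumerate}
For (ii), let $c>0$ be a lower bound for all positive values of the $f_i$ at
equilibria. Consider a step that starts at time $s$ with a value $G\ne F^Z$.
Some $i\in Z$ has $f_i(G)\ge c$. Since $y_i$ stays nonnegative, the step lasts
at most $|y_Z(s)|/c$, and during it $|y_Z|$ grows by a factor of at most
$1+M/c$. There are at most $2^n$ such steps, and $F^Z$ can only be the last
value. So $C=c^{-1}\sum_{j<2^n}(1+M/c)^j$ will do.
\end{proof}

When no invasion rate vanishes, the next result is a case of
\citet[Thm.~1]{hofbauer2022}.

\begin{proposition}\label{prop:perm}
An admissible system with an interior equilibrium and no assembly cycle is
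permanent. Hence admissible progressive patterns are qualitatively permanent.
\end{proposition}

\begin{proof}
The interior equilibrium is $F^{[n]}$. By Lemma~\ref{lem:steps}(ii) and
\eqref{eq:path}, every limit path with $|y(0)|=1$ has $y(C)=0$. Hence there is
$L>0$ such that, for solutions starting in $K_+$,
\[
  \lambda=|Y(x(0))|\ge L\quad\Longrightarrow\quad|Y(x(C\lambda))|\le\lambda/2 .
\]
Indeed, a sequence of exceptions with $\lambda\to\infty$ would contradict
Lemma~\ref{lem:compact}. So every interior orbit, after entering $K_+$, reaches
the set $\{|Y|<L\}$. Any later excursion into $\{|Y|>L\}$ starts with $|Y|=L$
and ends within time $CL$. The orbit thus remains in
$\{x\in K_+:|Y(x)|\le L+MCL\}$, a compact subset of $\operatorname{int}X$.
\end{proof}

A \emph{relay} consists of distinct species $i_1,\dots,i_q$, with $q\ge3$ and
indices modulo $q$, and equilibria $G_1,\dots,G_q$, such that exactly $i_j$ and
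$i_{j+1}$ are absent at $G_j$ and
\[
  \alpha_j=f_{i_j}(G_j)>0,\qquad \beta_j=-f_{i_{j+1}}(G_j)>0 .
\]
Its \emph{gain} is $\rho=\prod_j\beta_j/\alpha_j$.

\begin{proposition}\label{prop:relay}
Suppose that an admissible system has a relay with $\rho>1$, and that each set
$Z_j=[n]\setminus\{i_j\}$ is acyclic. Then $\min_ix_i(t)\to0$ for a nonempty
open set of interior initial values.
\end{proposition}

\begin{proof}
Note that $G_j=F^{Z_j}$. Let $e_i$ be the unit vectors. Suppose that a limit
path is at $y=he_{i_j}$ with $h>0$. By Lemma~\ref{lem:steps}(ii), $z=G_j$ for as
long as $y_{i_j}>0$. So $y$ moves along a segment and reaches
$h(\beta_j/\alpha_j)e_{i_{j+1}}$ after time $h/\alpha_j$.

Let $C$ be the constant of $Z_1$. Fix $\sigma\in(1,\rho)$ and $\varepsilon>0$
with $MC\varepsilon\le\frac12$ and $(1-MC\varepsilon)\rho>\sigma$. Consider a
limit path with $y_{i_1}(0)=1$ and $|y_{Z_1}(0)|\le\varepsilon$. On
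$[0,C\varepsilon]$ we have $|y_{i_1}-1|\le MC\varepsilon$. From then until
$y_{i_1}$ vanishes, $z=G_1$. So $y$ arrives at $he_{i_2}$ with
$h\ge(1-MC\varepsilon)\beta_1/\alpha_1$. It continues along the segments above,
and at some time $\tau$
\[
  y(\tau)=h'e_{i_1},\qquad h'\ge(1-MC\varepsilon)\rho>\sigma .
\]
As $h$ is bounded above and away from zero, there are positive constants
$\tau_1,\tau_2,\kappa$, independent of the path, with
$\tau_1\le\tau\le\tau_2$ and $|y|\ge2\kappa$ on $[0,\tau]$.

Now let $U=\{x\in K_+:Y_{i_1}(x)>L,\ |Y_{Z_1}(x)|<\varepsilon Y_{i_1}(x)\}$, a
set with nonempty interior. We claim that, for $L$ large, every solution with
$x(0)\in U$ and $\lambda=Y_{i_1}(x(0))$ has a time
$T\in[\tau_1\lambda,\tau_2\lambda]$ with
\[
  x(T)\in U,\qquad Y_{i_1}(x(T))>\sigma\lambda,\qquad
  |Y(x(t))|>\kappa\lambda\ \text{ on }[0,T].
\]
If not, take exceptions with $\lambda_\nu\to\infty$ and apply
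Lemma~\ref{lem:compact}. The limit path is of the kind just considered, so
$T=\tau\lambda_\nu$ works for large $\nu$, a contradiction. Iterating the claim
gives $|Y(x(t))|\to\infty$.
\end{proof}

It is enough to find the relay in a reduced system. The perturbation argument
in the second half of the next proof follows
\citet[Thm.~5.1 and Cor.~5.2]{beldiman2026}.

\begin{lemma}\label{lem:lift}
Let $A$ be admissible, and let $S$ be a set of species such that deleting any
one of them leaves a progressive pattern. Suppose that some system on $S$ with
the reduced matrix $A'$ has an interior equilibrium and a relay with $\rho>1$.
Then, for some $r$, \eqref{eq:lv} has an interior equilibrium and satisfies the
hypotheses of Proposition~\ref{prop:relay}. Moreover, every admissible pattern
containing that of $A$ is a counterexample.
\end{lemma}

\begin{proof}
Let $x_S^*$ be the interior equilibrium of the reduced system. Choose $x_E^*>0$
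so large that \eqref{eq:elim} gives a positive $x_E$ at each equilibrium of the
relay, and put $r=-Ax^*$. The relay then lifts to \eqref{eq:lv} with the same
rates, and the sets $Z_j$ are acyclic by assumption.

Given a larger admissible pattern, first add its further species with the
uncoupled equations $\dot x_i=x_i(1-x_i)$. The relay extends, and the sets
$Z_j$ are acyclic for every $r$ by Lemma~\ref{lem:comp}. For each set $I$ of
species let $x^I$ be the solution of $f_I=0$ that vanishes outside $I$. The
numbers $x_i^I$ for $i\in I$, and $f_i(x^I)$ for $i\notin I$, are nonzero
linear forms in $r$. Perturb $r$ so that none of them vanishes, keeping the
interior equilibrium and the relay with $\rho>1$. Their signs determine the
supports of the equilibria and the relation $\step$, and they are unchanged by
small perturbations of the matrix. So we may insert the missing arcs with small
moduli and apply Proposition~\ref{prop:relay}.
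\end{proof}

\begin{lemma}\label{lem:ML}
Let $A'$, with rows and columns $u,v,w$, depend on a parameter $N$ and have the
sign pattern
\[
  \begin{pmatrix}-&0&-\\-&-&+\\0&-&-\end{pmatrix}.\qquad\text{Put}\qquad
  \theta^3=\Bigl|\frac{a'_{uw}a'_{vu}a'_{wv}}{a'_{uu}a'_{vv}a'_{ww}}\Bigr|,\qquad
  \eta=\Bigl|\frac{a'_{vw}a'_{wv}}{a'_{vv}a'_{ww}}\Bigr| .
\]
Suppose that $\theta\to\theta_0>2$ and $\eta\to0$ as $N\to\infty$. Then, for
large $N$ and after a rescaling of $A'$, the system with interior equilibrium
$(1,1,1)$ has a relay with $\rho>1$.
\end{lemma}

\begin{proof}
Normalise the diagonal to $-1$, and conjugate by a positive diagonal matrix so
that the three other negative entries all equal $-\theta$. The positive entry
becomes $\eta/\theta$. In the limit we obtain a system of \citet{may1975} with
all growth rates equal to $1+\theta_0$. At each one-species equilibrium, the
species harmed by the resident has rate $(1+\theta_0)(1-\theta_0)$, and the
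other absent species has rate $1+\theta_0$. The equilibria with supports
$\{v\},\{u\},\{w\}$ therefore form a relay, with $(i_1,i_2,i_3)=(u,w,v)$ and
$\rho=(\theta_0-1)^3>1$. These strict inequalities persist for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{(a) The cycles.} The cycles of $P_m$ are the loop
$w\to0\to v\dashv w$, the $k$ \emph{links}
$p_{j-1}\to\dots\to p_j\dashv p_{j-1}$, and the pair $u\to p\dashv u$. Each has
one negative arc. In this list consecutive cycles share one species, and all
other pairs are disjoint. The lengths are $3,m_1+1,\dots,m_k+1,2$. Since the
two ends differ, the digraph determines $m$. For $p=n-4\ge2$, exactly half of
the $2^{p-1}$ compositions of $p$ have an odd number of parts. This gives the
count $2^{n-6}$.

\paragraph{(b) Proper subpatterns.} We show that they are progressive; then
Proposition~\ref{prop:perm} applies. A proper subpattern lacks at least one of
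the cycles in (a). Each of its strong components is a single species or a union
of consecutive surviving cycles. So a component with more than one species
omits $u$, or omits both $v$ and $w$. By Lemma~\ref{lem:comp}, it suffices to
exclude assembly cycles in the following two cases, with some entries allowed
to be zero.

\emph{Without $u$.} We claim that, for $1\le i\le p$, species $i$ is low
whenever $i-1$ is low. Assume this for all larger indices. The input of $i$ has
the form
\[
  g_i=\text{const}+b\,x_{i-1}-\sum_{h=i+1}^pc_hx_h,\qquad b\ge0,\quad c_h\ge0 .
\]
At the time $t_i$ of (R2), species $i$ is low, and hence so are $i+1,\dots,p$.
If $i-1$ is low at $t$, comparison term by term gives $g_i(t)\le g_i(t_i)$. So
$i$ is low at $t$, which proves the claim. By (R2), $v$ too is low whenever $0$
is.

Suppose that $x_0$ is not constant, and choose $t$ such that $0$ is low at $t$
but not at $t-1$. Then $v,1,\dots,p$ are low at $t$, so none of them increases
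from $t-1$ to $t$. Thus $g_w$ does not decrease, and by (R1) neither does
$x_w$. It follows that $g_0$ does not decrease, and by (R1) neither does $x_0$.
This contradicts the choice of $t$. So $0$ is always low. Then $v,1,\dots,p$
are always low, hence constant, and $w$ is constant by (R1).

\emph{Without $v$ and $w$.} Suppose that one of $0,\dots,p$ is nonconstant. Let
$j$ be the largest such species, and choose $t$ with $x_j(t)<x_j(t-1)$. If
$j=p$, then $x_u$ does not decrease at this step, by (R1). If $j<p$, then $u$
has no arc into $\{0,\dots,j\}$.

Let $i\le j$ be least such that all of $i,\dots,j$ decrease strictly at this
step. By (R1), $g_i$ decreases strictly. But the species $i+1,\dots,p$ do not
increase, and they enter $g_i$ with nonpositive coefficients. The contribution
of $u$ does not decrease. Nor does that of $i-1$ when $i\ge1$, by the choice of
$i$. This is a contradiction. So $0,\dots,p$ are constant, and then so is $u$.

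\paragraph{(c) The relay.} Fix $\ell>8$. Let the diagonal entries be $-1$, let
all positive entries be $1$, and put
\[
  a_{wv}=-\ell,\qquad a_{p_{j-1},p_j}=-N^j\ \ (1\le j\le k),\qquad a_{up}=-N^{k+1}.
\]
Take $S=\{u,v,w\}$ and $E=\{0,\dots,p\}$. For $j\ge0$ let
\[
  D_j=\sum_J\ \prod_{i\in J}N^i ,
\]
where $J$ runs over the subsets of $\{1,\dots,j\}$ with no two consecutive
elements. Then $\Delta(E)=D_k$, $\Delta(E\setminus\{p\})=D_{k-1}$ and
$D_{k+1}=D_k+N^{k+1}D_{k-1}$. Also $D'=\Delta(E\setminus\{0\})$ is the part of
$D_k$ in which $1\notin J$.

Five terms occur in \eqref{eq:paths}: the arc $v\dashv w$, the path
$w\to0\to v$, the cycle $u\to p\dashv u$, and the two paths
\[
  w\to0\to1\to\dots\to p\dashv u,\qquad
  u\to p_k\dashv p_{k-1}\dashv\dots\dashv p_0\to v .
\]
The last two meet every link. As $k$ is odd, we obtain
\[
  A'=\begin{pmatrix}
  -D_{k+1}/D_k&0&-N^{k+1}/D_k\\
  -N^{1+\dots+k}/D_k&-1&D'/D_k\\
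  0&-\ell&-1
  \end{pmatrix}.
\]
In the notation of Lemma~\ref{lem:ML},
\[
  \theta^3=\frac{\ell\,N^{1+\dots+(k+1)}}{D_kD_{k+1}},\qquad
  \eta=\frac{\ell D'}{D_k}.
\]
The unique term of highest degree in $D_j$ comes from $J=\{j,j-2,j-4,\dots\}$.
So $D_kD_{k+1}$ is monic of degree $1+\dots+(k+1)$, and $\theta^3\to\ell>8$ as
$N\to\infty$. Since $k$ is odd, the leading set of $D_k$ contains~$1$. Hence
$\deg D'<\deg D_k$ and $\eta\to0$.

Choose $N$ large and rescale as in Lemma~\ref{lem:ML}. By (b), deleting $u$,
$v$ or $w$ leaves a progressive pattern. Lemma~\ref{lem:lift} and
Proposition~\ref{prop:relay} now give both assertions of (c).

\paragraph{(d) The threshold.} For $k=1$ and $\ell<8$ this is
\citet[Prop.~5.3]{beldiman2026}, which rests on the secant criterion of
\citet{arcak2006}. We extend their argument. Let $\theta=\ell^{1/3}\le2$, and
let $B$ be the block of $A$ on $\{w,0,v\}$. There are positive diagonal matrices
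$\Lambda$ and $\Sigma$ such that $\Lambda B\Sigma$ has diagonal $-1$ and loop
entries $\theta,\theta,-\theta$. Its quadratic form is
\[
  \zeta^\top\Lambda B\Sigma\,\zeta
  =-\bigl(1-\tfrac\theta2\bigr)(\zeta_w^2+\zeta_0^2+\zeta_v^2)
   -\tfrac\theta2(\zeta_w-\zeta_0+\zeta_v)^2\le0 .
\]
So the form of $\Sigma^{-1}\Lambda B$ is nonpositive too. Let $d_w,d_0,d_v$ be
the diagonal entries of $\Sigma^{-1}\Lambda$. All other arcs belong to
predator--prey pairs along the path $0,1,\dots,p,u$. Choose
$d_1,\dots,d_p,d_u>0$ successively so that $d_ia_{ij}+d_ja_{ji}=0$ for each of
these pairs. With $\xi=x-x^*$, the function
$V=\sum_id_i(x_i-x_i^*\log x_i)$ satisfies
\[
  \dot V=\sum_id_i\xi_i(A\xi)_i\le-\sum_{i\in\{1,\dots,p,u\}}d_i|a_{ii}|\,\xi_i^2 .
\]
Its sublevel sets are compact in $\operatorname{int}X$. On an orbit with
$\dot V\equiv0$ we have $\xi_1=\dots=\xi_p=\xi_u\equiv0$. Then $f_1\equiv0$
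gives $\xi_0\equiv0$, next $f_0\equiv0$ gives $\xi_w\equiv0$, and finally
$f_w\equiv0$ gives $\xi_v\equiv0$. By LaSalle's principle, all interior orbits
converge to $x^*$. \hfill$\square$

\paragraph{A six-species example.} For $m=(2)$, with the species ordered as
$u,v,w,0,1,2$, take
\[
  A=\begin{pmatrix}
  -1&0&0&0&0&-12\\ 0&-1&0&1&0&0\\ 0&-36&-1&0&0&0\\
  0&0&1&-1&0&-3\\ 0&0&0&1&-1&0\\ 1&0&0&0&1&-1
  \end{pmatrix},\qquad r=(64,-3,12,16,0,0).
\]
The interior equilibrium is $(232,31,336,394,394,626)/121$. The following relay
has gain $\frac{24}{16}\cdot\frac2{12}\cdot\frac{20}4=\frac54$, so the system is
not permanent.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $f_u$ & $f_v$ & $f_w$\\
\midrule
$G_1=(0,1,0,4,4,4)$ & $16$ & $0$ & $-24$\\
$G_2=(4,0,0,1,1,5)$ & $0$ & $-2$ & $12$\\
$G_3=(0,0,12,7,7,7)$ & $-20$ & $4$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

\section{Disjoint cycles and subdivisions}\label{sec:C3}

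\begin{lemma}\label{lem:hub}
If an admissible pattern has a cycle but no two disjoint cycles, then some
species lies on every cycle.
\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $[n]$. It has an edge $(i,i)$ of weight
$0$ for each species. It also has an edge $(j,i)$ for each arc from $j$ to $i$,
of weight $1$ if the arc is negative and $0$ otherwise. Perfect matchings
correspond to families of disjoint cycles, and the weight of a matching is the
number of its cycles. So the maximum weight is~$1$.

By Egerv\'ary's theorem \citep[Ch.~17]{schrijver2003}, there are integers
$\varphi_j,\psi_i$ with total sum $1$ such that $\varphi_j+\psi_i$ is at least
the weight of $(j,i)$ for every edge. The integers $\varphi_i+\psi_i$ are
nonnegative with sum $1$, so they vanish except at one species $b$. Summing the
inequalities along a cycle shows that the cycle contains $b$.
\end{proof}

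\begin{proposition}\label{prop:C3}
An admissible pattern satisfying (C3) is progressive.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:comp} and~\ref{lem:hub}, we may assume that the pattern is
strongly connected and that a species $b$ lies on all cycles. Order the other
species so that the arcs among them point forward.

A closed walk that visits $b$ exactly once is a cycle. So, for $i\ne b$, every
path from $b$ to $i$ forms a cycle with a fixed path from $i$ to $b$. Hence all
paths from $b$ to $i$ have the same number of negative arcs, which is $0$
or~$1$. Let $V_0$ and $V_1$ be the corresponding sets of species. Counting
negative arcs shows:
\begin{itemize}
\item an arc into $V_0$ is positive and starts in $V_0\cup\{b\}$;
\item an arc into $V_1\cup\{b\}$ is either negative and starts in
  $V_0\cup\{b\}$, or positive and starts in $V_1$.
\end{itemize}
Suppose that, along an assembly cycle, $b$ is low at $t$ but not at $t-1$. By
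(R2) and induction along the order, all species of $V_0$ are low at $t$. So no
species of $V_0\cup\{b\}$ increases at this step. By (R1) and induction along
the order, no species of $V_1$ decreases. Then $g_b$ does not decrease, and
(R1) contradicts the choice of $t$. Thus $x_b$ is constant. By (R1) and one
more induction, all species are constant.
\end{proof}

\begin{lemma}\label{lem:three}
A strongly connected digraph with two disjoint cycles contains disjoint cycles
$\Gamma,\Gamma'$, a path $Q$ from $\Gamma$ to $\Gamma'$ and a path $Q'$ from
$\Gamma'$ to $\Gamma$, such that the interiors of $Q$ and $Q'$ avoid each other
and $\Gamma\cup\Gamma'$.
\end{lemma}

\begin{proof}
Choose two disjoint cycles and paths in both directions between them, with the
total length of the paths least possible. The interiors then avoid
$\Gamma\cup\Gamma'$. If they meet each other, let $c$ be the first common
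interior vertex along $Q$. Follow $Q$ to $c$, then $Q'$ to its end, then
$\Gamma$ to the start of $Q$. This cycle is disjoint from $\Gamma'$ and is
joined to it by shorter paths, a contradiction.
\end{proof}

The union $H=\Gamma\cup\Gamma'\cup Q\cup Q'$ has exactly one further cycle
$\Gamma_0$. It consists of $Q$, a subpath of $\Gamma'$, $Q'$ and a subpath of
$\Gamma$. These subpaths may be single species.

\begin{proof}[Proof of Theorem~\ref{thm:C3}]
Part (a) follows from Propositions~\ref{prop:C3} and~\ref{prop:perm}.

For (b), let $P$ have isolated harms and violate (C3), and take $H$ as above.
Let $v'\dashv w'$ and $v\dashv w$ be the negative arcs of $\Gamma$ and
$\Gamma'$, respectively. At most one of them lies on $\Gamma_0$, so by symmetry
assume that $v\dashv w$ does not. Because harms are isolated, a cycle through
either end of a negative arc uses that arc. Hence $v,w\notin\Gamma_0$.

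We apply Lemma~\ref{lem:lift} to a matrix with pattern $H$, diagonal $-1$, and
all unspecified arcs of modulus~$1$. In both cases below
$S\subseteq\Gamma\cup\Gamma'$. Deleting a species of $S$ therefore leaves no
two disjoint cycles, and the resulting pattern is progressive by
Proposition~\ref{prop:C3}.

\emph{Case 1: $v'\dashv w'$ is not on $\Gamma_0$.} Then $v',w'\notin\Gamma_0$,
and the negative arc of $\Gamma_0$ lies on $Q$ or on $Q'$. Put $u=w'$ in the
first case and $u=v'$ in the second, and let $S=\{u,v,w\}$. With this choice,
the path from $u$ to $v$ through $Q$ and the path from $w$ to $u$ through $Q'$
each have exactly one negative arc. The other terms of \eqref{eq:paths} come
from $\Gamma$, from the arc $v\dashv w$, and from the rest of $\Gamma'$. Give
the negative arcs of $\Gamma,\Gamma_0,\Gamma'$ the moduli $N^2,N,27$. The only
cycle in $E$ is $\Gamma_0$, so $\Delta(E)=1+N$. The reduced matrix has the
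pattern of Lemma~\ref{lem:ML}, with
\[
  \theta^3=\frac{27N^3}{(1+N)(1+N+N^2)}\to27,\qquad \eta=\frac{27}{1+N}\to0 .
\]
That lemma supplies the relay.

\emph{Case 2: $v'\dashv w'$ is on $\Gamma_0$.} These two arcs, $v\dashv w$ and
$v'\dashv w'$, are then the only negative arcs of $H$. Let $S=\{v,w,v',w'\}$,
so that $E$ contains no cycle. Give both negative arcs modulus $35$. Give one
arc of $Q$ and one of $Q'$ the value $\frac12$, and one arc of $\Gamma$ outside
$\Gamma_0$ the value $\frac34$. There are two paths from $w'$ to $v'$, along
$\Gamma$ and along $\Gamma_0$, with total weight $\frac34+\frac14=1$. By
\eqref{eq:paths}, a suitable growth vector gives the reduced system
\[
  f_w=4-x_w-35x_v,\qquad f_v=-1-x_v+x_w+\tfrac12x_{w'},
\]
together with the two equations obtained by exchanging primed and unprimed
species. It has the interior equilibrium $x_w=x_{w'}=\frac{78}{107}$,
$x_v=x_{v'}=\frac{10}{107}$. It also has the boundary equilibria
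\[
\begin{array}{llll}
  G_1: & x_w=\frac{13}{12},\ x_v=\frac1{12}, & f_{w'}=4, & f_{v'}=-\frac{11}{24};\\[4pt]
  G_2: & x_{w'}=4,\ x_v=1, & f_{v'}=3, & f_w=-31,
\end{array}
\]
and their images $G_3,G_4$ under the exchange. These form a relay with
$(i_1,\dots,i_4)=(w',v',w,v)$ and $\rho=(341/288)^2>1$.

In both cases Lemma~\ref{lem:lift} shows that $P$ is a counterexample. This
proves (b).

For (c), note that a subdivision of $P$ is admissible, and satisfies (C3)
exactly when $P$ does. So (a) gives one direction. For the other, replace each
negative arc $j\dashv i$ by a path $j\to j'\dashv i'\to i$ through two new
species. The result has isolated harms, and (b) applies.
\end{proof}

\section{Four species}\label{sec:four}

\begin{proposition}\label{prop:four}
Every admissible pattern with at most four species is progressive.
\end{proposition}

\begin{proof}
We start with an observation.
\begin{itemize}
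\item[($*$)] Suppose that a species $e$ forms a $2$-cycle with every other
  species, and that all arcs leaving $e$ have the same sign. Then the pattern is
  progressive.
\end{itemize}
Indeed, every path $i,e,j$ then has a negative arc, so there is no arc
$j\dashv i$ with $i,j\ne e$. Hence all cycles pass through $e$, and
Proposition~\ref{prop:C3} applies.

Now take an assembly cycle with distinct consecutive terms, and discard the
species that never occur in it. Let $E$ be the set of species that are always
present, and $S\ne\emptyset$ the set of the others. For $i\in S$ let $G^i$ be a
term at which $i$ is lost, and put $T_i=S\cap\supp G^i$. Then $f_i(G^i)\le0$.
Apply Lemma~\ref{lem:gain} to the steps into and out of $G^i$. The first shows
that $T_i\ne\emptyset$. The second gives a species with positive rate at $G^i$,
necessarily in $S\setminus(T_i\cup\{i\})$. So
\[
  1\le|T_i|\le|S|-2 ,
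\]
and $|S|$ is $3$ or $4$.

\emph{Case $|S|=3$.} Write $T_i=\{\pi(i)\}$. The species $\pi(i)$ determines
$G^i$, and $i$ is the only absent species with nonpositive rate there. So $\pi$
is injective, and it permutes $S$ cyclically. Let $(A',r')$ be the reduced
system on $S$. Each of its species has a one-species equilibrium, so $r'$ is
positive. Then $f_i(G^i)\le0$ forces $a'_{i\pi(i)}<0$ for all $i\in S$.

If $E=\emptyset$, this is a cycle with three negative arcs. So $E=\{e\}$, and
$a'_{ij}=a_{ij}+a_{ie}a_{ej}/|a_{ee}|$. For each $i$ we can therefore choose
either an arc $\pi(i)\dashv i$ or a path $\pi(i),e,i$ with exactly one negative
arc. Together they form a closed walk with three negative arcs. It is not a
cycle, so it visits $e$, and it splits into one cycle for each visit. By
admissibility there are three visits. Thus $e$ forms a $2$-cycle with each
species of $S$. The arcs from $e$ to $i$ and from $e$ to $\pi(i)$ both have the
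sign opposite to that of the arc from $\pi(i)$ to $e$. So ($*$) applies, a
contradiction.

\emph{Case $|S|=4$.} Here $E=\emptyset$. Call $i$ a \emph{producer} if $r_i>0$.
We use three facts.
\begin{enumerate}[label=(\roman*)]
\item If $i$ is a producer, then $T_i$ contains a species that harms $i$,
  because $f_i(G^i)\le0$.
\item If $T_i$ contains a non-producer $h$, then $T_i=\{j,h\}$, where $j$ is a
  producer and $j\to h$. Indeed, a non-producer needs a positive arc from
  another resident, and there is no positive $2$-cycle.
\item We cannot have both $T_i=\{j,h\}$ and $T_j=\{i,h\}$, since $G^i$ and
  $G^j$ would both be saturated in $\{i,j,h\}$.
\end{enumerate}
By (ii), producers exist. The negative arcs form no cycle, so some producer $i$
is harmed by no producer. By (i) and (ii), $T_i=\{j,h\}$ with $j$ a producer,
$h$ a non-producer, and $j\to h\dashv i$. Let $k$ be the fourth species.

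Some species of $T_j$ harms $j$. Each of the following possibilities gives a
cycle with at least two negative arcs.
\begin{itemize}
\item If it is $i$, we get $j\to h\dashv i\dashv j$.
\item If it is $k$, and $k$ is not a producer, then (ii) gives $T_j=\{i,k\}$
  and the cycle $i\to k\dashv j\to h\dashv i$.
\item If it is $k$, and $k$ is a producer, then by (i) some species harms $k$.
  That species lies on the path $k\dashv j\to h\dashv i$ and closes such a
  cycle.
\end{itemize}
So it is $h$. By (ii) and (iii), $T_j=\{k,h\}$, the species $k$ is a producer,
and $k\to h\dashv j$. Since also $h\dashv i$, neither $i$ nor $j$ can harm $k$.
Hence $h\in T_k$ and $h\dashv k$. By (ii) and (iii) again, $T_k=\{i,h\}$ and
$i\to h$. Now ($*$) applies with $e=h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Proposition~\ref{prop:perm} and Lemma~\ref{lem:comp}, a counterexample has a
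strong component that is not progressive. It has $s\ge5$ species by
Proposition~\ref{prop:four}. By Proposition~\ref{prop:C3} and
Lemma~\ref{lem:three} it contains the digraph $H$, which has two more arcs than
species. As the component is connected, it has at least $s+2$ arcs.
\end{proof}

\section{Discussion}

\paragraph{Why admissibility is not enough.} The condition is not inherited by
reduced matrices. Species that stay present can transmit indirect effects
along crossing paths, and these effects can form a cycle that admissibility
forbids. In $P_m$ this happens at an arbitrary distance. A test that inspects
only subcommunities of bounded size cannot detect it, even if all interactions
outside one $3$-cycle are predator--prey pairs.

\paragraph{Indirect interactions.} Theorem~\ref{thm:C3}(c) identifies the sign
guarantees that survive when interactions pass through intermediate species.
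Even the four-level food chain, which is qualitatively permanent, violates
(C3), so some subdivision of it is a counterexample. Subdividing further gives
counterexamples whose shortest cycle is arbitrarily long. On the positive side,
Proposition~\ref{prop:C3} gives a class of topologies whose invasion graphs are
acyclic for all magnitudes and growth rates. The problem of finding such
topologies was raised by \citet{spaak2023}.

\paragraph{Open questions.}
\begin{itemize}
\item We have not classified all qualitatively permanent patterns. Can they be
  recognised in polynomial time? The digraphs of admissible patterns are the
  weightable digraphs, whose structure is described by \citet{berger2026}.
\item Is $8$ the exact threshold for $P_m$ also when some $m_j\ge2$?
\item Can the argument of \S\ref{sec:four} be extended to prove the announced
  five-species classification of \citet{beldiman2026} by hand?
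\end{itemize}

\end{document}
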